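\documentclass[article,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\def\GeV{{\rm ~GeV}}
\def\TeV{{\rm ~TeV}}

\title{\boldmath Heavy Majorana Neutrinos from Top-Bottom Fusion at Hadron Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Predictions for the hadroproduction of a heavy neutrino $N$ with a charged lepton are built from two mechanisms, Drell-Yan (DY) annihilation and $W\gamma$ fusion. We show that at 100 TeV they omit a leading contribution, $gb\to tN\ell^-$ and its conjugate, which requires no interaction beyond active-sterile mixing. The process is mediated by the spin-0 component of the off-shell $W$ and is enhanced by $m_t^2m_N^2/M_W^4$. At lowest electroweak order and to all orders in QCD, we prove that the spin-0 cross section is a one-dimensional integral of the production rate of a charged Higgs boson at $\tan\beta=1$. We also obtain the Born cross section with full mass dependence, and the angular correlation of the same-sign leptons. Using published $tW$ and $tH^\pm$ rates as input, we estimate $\sigma/|V_{\ell N}|^2=490-750~(200-310)$ fb for $m_N=500\GeV~(1\TeV)$ at 100 TeV. At $m_N=1\TeV$ and within the lepton acceptance, this exceeds the NLO predictions for both DY and $W\gamma$ fusion, and roughly doubles the total $N\ell^\pm$ rate.}

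\begin{document}
\maketitle
\flushbottom

\section{INTRODUCTION}
\label{sec:intro}

In seesaw models~\cite{seesaw}, the light neutrinos are accompanied by heavy gauge-singlet partners $N$, which interact with the Standard Model (SM) through a mixing $V_{\ell N}$. If $N$ is a Majorana fermion, hadron colliders can reveal it in the lepton-number-violating chain~\cite{Keung,Atre}
\begin{equation}
pp\to N\ell^\pm X,\qquad N\to\ell^\pm W^\mp,\qquad W^\mp\to jj .
\label{chain.EQ}
\end{equation}
The interpretation of any such search rests on the rate for the first step.

Two mechanisms have been used to predict that rate. One is the Drell-Yan (DY) process $q\bar q'\to W^*\to N\ell$. The other is $W\gamma$ fusion~\cite{Datta,Dev}. Alva, Han and Ruiz~\cite{Alva} combined the elastic, inelastic and deeply inelastic sources of photons. They found $W\gamma$ fusion to be the leading mechanism above $m_N\approx1\TeV$ at 14 TeV, and above $770\GeV$ at 100 TeV. Degrande, Mattelaer, Ruiz and Turner~\cite{DMRT} then computed both channels at next-to-leading order (NLO) in QCD, which moved the 100 TeV crossover to about $1.1\TeV$. The same two channels make up the $N\ell^\pm$ signal in later studies~\cite{PRW}, including recent ones~\cite{Antusch}. Gluon fusion~\cite{GF,RSW} is also large at 100 TeV, but it yields $N\nu$ and does not feed Eq.~(\ref{chain.EQ}).

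All of these calculations treat the quarks in the charged current as massless, so that the current is conserved. Ref.~\cite{Alva}, for instance, takes its DY $K$-factor from the SM process $pp\to W^*\to\mu\nu$. The top-bottom current, however, is not conserved, and neither is the $N\ell$ current. The product of their divergences gives an amplitude proportional to $m_tm_N/M_W^2$, which has no counterpart for massless leptons. We call this contribution top-bottom fusion. With five active flavors it first appears in
\begin{equation}
g\,b\to t\,N\,\ell^-,\qquad g\,\bar b\to\bar t\,N\,\ell^+ ,
\label{proc.EQ}
\end{equation}
at order $\alpha_s\alpha^2$, the order of the NLO correction to DY. Its cross section carries a relative factor $m_t^2m_N^2/M_W^4$, about $700$ at $m_N=1\TeV$.

Several ingredients are familiar from other settings. Scattering of top quarks into $N\ell$ by Higgs-doublet exchange is a standard reaction in leptogenesis~\cite{Luty}. The Yukawa enhancement of longitudinal gauge bosons drives gluon fusion~\cite{GF}, and Ref.~\cite{RSW} used the relation of that process to neutral scalar production to resum its QCD corrections. For $m_N<m_t$, the crossed process $t\to bN\ell$ has been studied and searched for~\cite{topdecay}. The $tN\ell$ final state has been considered as a probe of new four-fermion operators~\cite{Beltran}. To our knowledge, Eq.~(\ref{proc.EQ}) has not been included in rate predictions for a TeV-scale $N$ that couples by mixing alone, nor recognized as a leading channel.

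Our main result is Eq.~(\ref{master.EQ}), which gives the missing contribution to all orders in QCD in terms of charged Higgs production. This identity, the Born cross section and the decay correlation are derived exactly at the stated orders. The hadronic rates are estimates, obtained from closed formulas and published cross sections without any event simulation. For $m_N=1\TeV$ at 100 TeV, they raise the total $N\ell^\pm$ rate by a factor of $1.6-2.0$ over Ref.~\cite{Alva} and $1.9-2.4$ over Ref.~\cite{DMRT}.

Section~\ref{sec:prod} derives the cross section and compares it with the established channels. Section~\ref{sec:obs} discusses the same-sign dilepton signal, and section~\ref{sec:summary} collects our conclusions. The Born matrix element and the moments needed for the rates are worked out in appendices~\ref{sec:AppBorn} and~\ref{sec:AppMom}.

\section{HEAVY $N$ PRODUCTION WITH A TOP QUARK}
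\label{sec:prod}

The only electroweak interaction we need is the charged current,
\begin{equation}
\mathcal L=-\frac{g}{\sqrt2}W^+_\mu\left(J^\mu+V^*_{\ell N}\,\bar N\gamma^\mu P_L\ell\right)+{\rm h.c.},\qquad
J^\mu=\bar u\gamma^\mu P_Ld+\bar c\gamma^\mu P_Ls+\bar t\gamma^\mu P_Lb .
\end{equation}
We take the CKM matrix to be the identity and neglect all fermion masses except $m_t$ and $m_N>m_t$. The top quark and $N$ are treated as narrow. We define
\begin{equation}
q=p_N+p_\ell,\qquad Q^2=q^2,\qquad r=\frac{m_N^2}{Q^2},\qquad y_t=\frac{\sqrt2\,m_t}{v},\qquad v=\frac{2M_W}{g}.
\end{equation}
Hadronic cross sections are summed over both lepton charges. The production formulas hold for Dirac as well as Majorana neutrinos. Our numerical inputs are $m_t=172.5\GeV$, $M_W=80.4\GeV$ and $v=246.2\GeV$.

\subsection{The Spin-0 Contribution to All Orders in QCD}
\label{sec:allorders}

At lowest electroweak order a single $W$ connects the leptons to the hadronic system. Up to a phase, the unitary-gauge amplitude is
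\begin{equation}
\mathcal M=\frac{g^2}{2}V_{\ell N}\,H^\mu\,\frac{g_{\mu\nu}-q_\mu q_\nu/M_W^2}{Q^2-M_W^2}\,L^\nu,\qquad
H^\mu=\langle X|J^\mu|pp\rangle,\qquad L^\nu=\bar u_\ell\gamma^\nu P_Lv_N .
\end{equation}
All QCD effects are contained in $H^\mu$. As in semileptonic decays to a massive lepton~\cite{KS}, we separate the propagator into its spin-1 and spin-0 parts:
\begin{equation}
\frac{g_{\mu\nu}-q_\mu q_\nu/M_W^2}{Q^2-M_W^2}=\frac{g_{\mu\nu}-q_\mu q_\nu/Q^2}{Q^2-M_W^2}-\frac{q_\mu q_\nu}{Q^2M_W^2}.
\label{split.EQ}
\end{equation}
The last term picks out the divergences of the two currents,
\begin{equation}
\partial_\mu J^\mu=i\,m_t\,\bar tP_Lb,\qquad q\cdot L=-m_N\,\bar u_\ell P_Rv_N .
\label{ward.EQ}
\end{equation}
Because $J^\mu$ changes flavor, it has no QCD anomaly. The first relation is therefore an operator identity to all orders in $\alpha_s$, and its right-hand side is renormalization-group invariant. Again up to a phase, the spin-0 amplitude is
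\begin{equation}
\mathcal M^{(0)}=\langle X|\,y_t\,\bar tP_Lb\,|pp\rangle\;\frac1{Q^2}\;\frac{\sqrt2\,m_NV_{\ell N}}{v}\;\bar u_\ell P_Rv_N .
\label{M0.EQ}
\end{equation}
This is Goldstone boson exchange in the Landau gauge. No high-energy limit has been taken.

The first factor in Eq.~(\ref{M0.EQ}) is the amplitude for producing a charged scalar of mass $Q$ with coupling $y_t\bar tP_Lb$. Such a scalar is the $H^\pm$ of a two-Higgs-doublet model with $\tan\beta=1$ and $m_b=0$. We denote its inclusive cross section by $\sigma_H(Q)$. Likewise, $\sigma_{W'}(Q)$ denotes the cross section for a vector boson of mass $Q$ with coupling $(g/\sqrt2)J^\mu$. Neither particle is assumed to exist.

The spin-summed lepton tensor $L^{\mu\nu}=\sum L^\mu L^{\nu*}$ obeys
\begin{equation}
q_\mu q_\nu L^{\mu\nu}=m_N^2Q^2(1-r),\qquad g_{\mu\nu}L^{\mu\nu}=-2Q^2(1-r).
\end{equation}
Its integral over the two-body phase space, of volume $(1-r)/8\pi$, can depend only on $q$. These two contractions then fix it:
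\begin{equation}
\int d\Phi_2\,L^{\mu\nu}=\frac{Q^2(1-r)^2}{8\pi}\left[\frac{2+r}{3}\left(-g^{\mu\nu}+\frac{q^\mu q^\nu}{Q^2}\right)+r\,\frac{q^\mu q^\nu}{Q^2}\right].
\end{equation}
The two projectors are orthogonal, so the two terms of Eq.~(\ref{split.EQ}) do not interfere once the lepton angles are integrated. Factorizing the phase space as $d\Phi(X,q)\,(dQ^2/2\pi)\,d\Phi_2$ gives
\begin{equation}
\frac{d\sigma(pp\to N\ell^\pm X)}{dQ^2}=\frac{|V_{\ell N}|^2(1-r)^2}{8\pi^2v^2Q^2}
\left[\frac{2+r}{3}\,\frac{M_W^2Q^4}{(Q^2-M_W^2)^2}\,\sigma_{W'}(Q)+m_N^2\,\sigma_H(Q)\right].
\label{full.EQ}
\end{equation}

The first term contains the DY process with all its QCD corrections. For example, $\hat\sigma_{W'}=(\pi g^2/12)\,\delta(\hat s-Q^2)$ for $u\bar d$ annihilation returns the usual Born result,
\begin{equation}
\hat\sigma_{\rm DY}=|V_{\ell N}|^2\,\frac{g^4}{1152\pi}\,\frac{\hat s\,(1-r)^2(2+r)}{(\hat s-M_W^2)^2}.
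\end{equation}
The second term vanishes if either the quarks or the leptons are massless. It cannot be obtained from a calculation with massless quarks, or from a SM $K$-factor, at any order. Its integral is
\begin{equation}
\boxed{\;\sigma^{(0)}(pp\to N\ell^\pm X)=|V_{\ell N}|^2\,\frac{m_N^2}{8\pi^2v^2}\int_{m_N^2}^{s}\frac{dQ^2}{Q^2}\left(1-\frac{m_N^2}{Q^2}\right)^2\sigma_H(Q)\;}
\label{master.EQ}
\end{equation}
where $8\pi^2v^2=(2.19\TeV)^2$. This positive contribution adds to the DY and $W\gamma$ rates of Refs.~\cite{Alva,DMRT} without double counting.

The derivation did not integrate over $X$ or $\vec q$. The identity thus also holds for any distribution of the top quark, the jets and the total $N\ell$ momentum. Existing NLO calculations of $H^\pm$ production~\cite{Plehn,DUWZ}, including those matched to parton showers, give the new channel at the same accuracy after an integral over the scalar mass. The same is true of calculations with a top quark density~\cite{topPDF}, in which the Born process is $t\bar b\to N\ell^+$.

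\subsection{Born Cross Section}
\label{sec:born}

For a $gb$ collision of squared energy $\hat s>(Q+m_t)^2$, let
\begin{gather}
\delta=\frac{Q^2-m_t^2}{\hat s},\qquad \lambda=\sqrt{(1-\delta)^2-\frac{4m_t^2}{\hat s}},\\
F=\left[\delta^2+(1-\delta)^2\right]\log\frac{1-\delta+\lambda}{1-\delta-\lambda}-\frac{\lambda}{2}\,(3-7\delta).
\label{F.EQ}
\end{gather}
The known scalar~\cite{Gunion} and vector~\cite{LY,KY} cross sections can be written as (appendix~\ref{sec:AppBorn})
\begin{equation}
\hat\sigma_H=\frac{\alpha_sy_t^2}{48\,\hat s}\,F,\qquad
\hat\sigma_{W'}=\frac{\alpha_sg^2}{96\,\hat s}\left[\left(2+\frac{m_t^2}{Q^2}\right)F+4\lambda\right].
\label{born.EQ}
\end{equation}
Substituting them into Eq.~(\ref{full.EQ}), with $v^{-2}=\sqrt2G_F$, yields the complete tree-level result for $gb\to tN\ell^-$:
\begin{align}
\frac{d\hat\sigma}{dQ^2}=\frac{|V_{\ell N}|^2\alpha_sG_F^2}{96\pi^2}\,\frac{(1-r)^2}{\hat s\,Q^2}
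\bigg\{&m_t^2m_N^2\,F\nonumber\\
&+\frac{2+r}{3}\,\frac{M_W^4Q^4}{(Q^2-M_W^2)^2}\left[\left(2+\frac{m_t^2}{Q^2}\right)F+4\lambda\right]\bigg\},
\label{tNl.EQ}
\end{align}
for $m_N<Q<\sqrt{\hat s}-m_t$. The spin-1 term is of relative order $M_W^4/(m_t^2m_N^2)$, which is $1.4\times10^{-3}$ at $m_N=1\TeV$. We omit it from the rates below.

Equation~(\ref{tNl.EQ}) explains why the channel matters at high mass. At fixed mixing and fixed $m_N^2/\hat s$, and up to logarithms,
\begin{equation}
\hat\sigma_{\rm DY}\sim G_F^2\,\frac{M_W^4}{m_N^2},\qquad
\hat\sigma(q\gamma\to N\ell q')\sim\alpha\,G_F^2M_W^2,\qquad
\hat\sigma(gb\to tN\ell)\sim\alpha_sG_F^2m_t^2 .
\end{equation}
Like $W\gamma$ fusion, top-bottom fusion escapes the $1/m_N^2$ suppression of DY. It also has a collinear logarithm, $\log(\hat s/m_t^2)$, from $g\to t\bar t$ splitting.

\subsection{Hadronic Rates from Single Top Production}
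\label{sec:rates}

To evaluate Eq.~(\ref{master.EQ}) we need the $gb$ luminosity. The same luminosity controls SM $tW$ production, which has been tabulated over a wide range of collider energies. We therefore match the two processes at equal momentum fractions, in the spirit of collider-reach extrapolations~\cite{reach}.

Introduce
\begin{equation}
z=\frac{(Q+m_t)^2}{\hat s},\qquad\kappa=\frac{Q-m_t}{Q+m_t},\qquad\xi=\frac{M_W+m_t}{Q+m_t}.
\end{equation}
Then $\delta=\kappa z$ and $\lambda^2=(1-z)(1-\kappa^2z)$, so that $F=F(z,\kappa)$. Let $\mathcal L_{gb}(\tau)$ be the $gb+g\bar b$ luminosity per unit $\log\tau$, with $\tau=\hat s/s$, and let $\tau_0=(Q+m_t)^2/s$. At leading order (LO),
\begin{align}
\sigma_H(Q;\sqrt s)&=\frac{\alpha_s\,\overline m_t^{\,2}}{24v^2(Q+m_t)^2}\int_{\tau_0}^1dz\,\mathcal L_{gb}(\tau_0/z)\,F(z,\kappa),\\
\sigma_{tW}(\xi\sqrt s)&=\frac{\alpha_s\,m_t^2}{24v^2(M_W+m_t)^2}\int_{\tau_0}^1dz\,\mathcal L_{gb}(\tau_0/z)\,F_W(z).
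\end{align}
Here $\overline m_t$ is the running mass in the Yukawa coupling, and
\begin{equation}
F_W=\big[(1+2\rho)F+4\rho\lambda\big]_{Q=M_W},\qquad\rho=M_W^2/m_t^2 .
\end{equation}
At common renormalization and factorization scales the two luminosities are identical. Hence
\begin{equation}
\sigma_H(Q;\sqrt s)=C\,\frac{\overline m_t^{\,2}}{m_t^2}\,\xi^2\,R\;\sigma_{tW}(\xi\sqrt s),\qquad
R=\frac{\int dz\,\mathcal L_{gb}(\tau_0/z)\,F}{\int dz\,\mathcal L_{gb}(\tau_0/z)\,F_W}.
\label{transfer.EQ}
\end{equation}
This is exact at LO with $C=1$. Beyond LO, $C$ is the ratio of the two $K$-factors. The remainder of this section is a numerical estimate based on Eq.~(\ref{transfer.EQ}).

For $\sigma_{tW}$ we use the approximate N$^3$LO results of Ref.~\cite{KY}. They are $17.2$, $24.6$, $79.5$, $94.0$, $1080$ and $3250$ pb at $E=7$, 8, 13, 14, 50 and 100 TeV. All six are reproduced to better than 1\% by
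\begin{equation}
\sigma_{tW}(E)=94.0~{\rm pb}\times\exp\left(2.228\,u-0.293\,u^2+0.039\,u^3\right),\qquad u=\log\frac{E}{14\TeV}.
\label{fit.EQ}
\end{equation}
The ratio $R$ depends only on the shape of the luminosity. If $\mathcal L_{gb}\propto\tau^{-n}$, then $\sigma_{tW}\propto E^{2n}$. At 100 TeV, Eq.~(\ref{fit.EQ}) gives a local slope $n=0.93-1.28$ over the important range $Q=0.7-2.8\TeV$. We set $n=1$ in $R$, for which appendix~\ref{sec:AppMom} gives
\begin{equation}
R=\frac{(1+\epsilon)^2(1+4\epsilon)\Lambda-\frac{17}{6}-7\epsilon-4\epsilon^2}{1.3645\,\kappa^2},\qquad
\epsilon=\frac{m_t^2}{Q^2-m_t^2},\qquad\Lambda=\log\frac{Q^2}{m_t^2}.
\label{R.EQ}
\end{equation}
We evaluate the Yukawa coupling at the scale $Q$. One-loop running from $\overline m_t(m_t)=162\GeV$ and $\alpha_s(m_t)=0.108$ gives
\begin{equation}
\overline m_t^{\,2}/m_t^2=0.88\,(1+0.060\,\Lambda)^{-8/7}.
\label{run.EQ}
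\end{equation}
The resulting values are listed in Table~\ref{sigH.TB}.

\begin{table}[t]
\caption{Factors entering Eq.~(\ref{transfer.EQ}) at $\sqrt s=100\TeV$. The last two rows use Eq.~(\ref{fit.EQ}) below 7 TeV.}
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
$Q$ [TeV]&$\xi\sqrt s$ [TeV]&$\sigma_{tW}$ [pb]&$R$&$\overline m_t^{\,2}/m_t^2$&$\sigma_H/C$ [pb]\\\hline\hline
0.5&37.6&663&1.15&0.767&82.7\\
0.707&28.8&407&1.40&0.736&34.7\\
1&21.6&234&1.68&0.707&12.9\\
1.41&15.9&125&1.98&0.680&4.28\\
2&11.6&61.7&2.32&0.655&1.27\\
2.83&8.43&28.0&2.68&0.632&0.336\\
4&6.06&11.6&3.06&0.610&0.0795\\
5.66&4.34&4.34&3.46&0.590&0.0167\\\hline\hline
\end{tabular}
\label{sigH.TB}
\end{table}

We integrate Eq.~(\ref{master.EQ}) with the trapezoidal rule in $\log Q^2$,
\begin{equation}
\frac{\sigma^{(0)}}{|V_{\ell N}|^2}\approx\left(\frac{m_N}{2.19\TeV}\right)^2\log2\,\sum_{k\ge1}\left(1-2^{-k}\right)^2\sigma_H\!\left(2^{k/2}m_N\right),
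\label{sum.EQ}
\end{equation}
stopping at the last row of Table~\ref{sigH.TB}. For $m_N=1\TeV$ this reads
\begin{equation}
0.209\times0.693\times(1.071+0.714+0.258+0.070+0.016)\,C~{\rm pb}=308\,C~{\rm fb}.
\end{equation}

\subsection{Normalization and Uncertainties}
\label{sec:unc}

We can fix $C$ from a direct NLO calculation. Ref.~\cite{DUWZ} gives the $y_t^2$ term of the $H^-$ cross section at 13 TeV and $\tan\beta=8$, in the four-flavor scheme. It is $42.43~(2.117)$ fb for a mass of $200~(600)\GeV$, with a scale uncertainty of about 13\%. Multiplying by $2\tan^2\beta$ gives $\sigma_H=5.43~(0.271)$ pb. Equations~(\ref{transfer.EQ})--(\ref{run.EQ}) give $8.09\,C~(0.420\,C)$ pb, where the second value uses Eq.~(\ref{fit.EQ}) at $E=4.3\TeV$. Thus
\begin{equation}
C=0.67~(0.64).
\end{equation}
A single constant describes two cross sections that differ by a factor of 20.

The energy dependence can be tested separately. For $Q=500\GeV$, Eq.~(\ref{transfer.EQ}) predicts an increase by a factor of 86 from 14 to 100 TeV. Ref.~\cite{Contino} quotes a factor of about 90.

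We therefore give each rate as a range. Its lower end, $C=0.65$, is normalized to NLO charged Higgs production. Its upper end, $C=1$, carries over the full higher-order enhancement of $tW$ production. The results are in Table~\ref{rates.TB}.

\begin{table}[t]
\caption{Estimated top-bottom fusion cross section at 100 TeV, divided by $|V_{\ell N}|^2$, without cuts.}
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
$m_N$ [TeV]&0.5&0.707&1&1.41&2\\\hline\hline
$C=0.65$ [fb]&490&330&200&110&53\\
$C=1$ [fb]&750&510&310&170&82\\\hline\hline
\end{tabular}
\label{rates.TB}
\end{table}

This range is not a confidence interval. Our main assumption is that $C$, checked at $Q\le600\GeV$, remains similar at $Q=1-3\TeV$. The other approximations are as follows.
\begin{itemize}
\item \textbf{Luminosity slope}: Raising $n$ by a full unit, from 0 to 1, raises $R$ by 21\% at $Q=1\TeV$ and by 32\% at $2.8\TeV$. Setting $n=1$ should thus be accurate to about 10\%. It errs low for $Q>1\TeV$, where $n>1$.
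\item \textbf{Quadrature}: For $\sigma_H\propto Q^{-2p}$ the integral in Eq.~(\ref{master.EQ}) equals $2\sigma_H(m_N)/[p(p+1)(p+2)]$. The rule in Eq.~(\ref{sum.EQ}) falls short of this by 1\% for $p=1$ and by 5\% for $p=2$.
\item \textbf{Extrapolation}: The last two rows of Table~\ref{sigH.TB} supply 4\% of the rate at $m_N=1\TeV$. At $m_N=2\TeV$ they supply about 40\%, so that entry is less secure.
\end{itemize}
Electroweak corrections are not included.

\subsection{Comparison with Drell-Yan and $W\gamma$ Fusion}
\label{sec:compare}

Refs.~\cite{Alva,DMRT} require $|\eta^\ell|<2.5$, with $p_T^\ell>30$ and $20\GeV$ respectively. For a fair comparison we estimate the effect of these cuts on the new channel.

By Eq.~(\ref{M0.EQ}) the lepton is isotropic in the $N\ell$ rest frame, where its energy is $E^*=Q(1-r)/2$. Neglect the transverse momentum of the pair and call its rapidity $Y$. A cut $p_T^\ell>p_T^{\min}$ then keeps a fraction $[1-(p_T^{\min}/E^*)^2]^{1/2}$ of the events, a loss at the percent level for $m_N\ge500\GeV$. The pseudorapidity is distributed as $\frac12\,{\rm sech}^2(\eta^\ell-Y)$. If $Y$ is uniform in $|Y|<Y_0$, the acceptance is
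\begin{equation}
\mathcal A=\frac1{2Y_0}\log\frac{\cosh(Y_0+2.5)}{\cosh(Y_0-2.5)}.
\label{acc.EQ}
\end{equation}
We take $Q=1.5\,m_N$ and extend the plateau to a momentum fraction $Qe^{Y_0}/\sqrt s=0.3$. This is a pessimistic choice, since the gluon and bottom densities drop well before that point. It gives $\mathcal A=0.67~(0.78)$ for $m_N=500\GeV~(1\TeV)$.

\begin{table}[t]
\caption{$N\ell^\pm X$ cross sections at 100 TeV in fb, divided by $|V_{\ell N}|^2$. The $W\gamma$ rate of Ref.~\cite{DMRT} also requires a jet with $p_T>30\GeV$ and $|\eta|<4.5$. The last two rows give the factor by which the new channel raises the published sum of DY and $W\gamma$ fusion.}
\centering
\begin{tabular}{|l|c|c|}
\hline\hline
&$m_N=500\GeV$&$m_N=1\TeV$\\\hline\hline
DY, $K=1.3$~\cite{Alva}&758&91.6\\
$W\gamma$, all photon sources~\cite{Alva}&307&156\\\hline
DY, NLO~\cite{DMRT}&804&93.5\\
$W\gamma$, NLO~\cite{DMRT}&128&73.2\\\hline
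Top-bottom fusion $\times\,\mathcal A$ (this work)&$330-500$&$160-240$\\\hline\hline
New total / total of Ref.~\cite{Alva}&$1.3-1.5$&$1.6-2.0$\\
New total / total of Ref.~\cite{DMRT}&$1.3-1.5$&$1.9-2.4$\\\hline\hline
\end{tabular}
\label{compare.TB}
\end{table}

Table~\ref{compare.TB} shows the outcome. At both masses top-bottom fusion matches or exceeds the $W\gamma$ rate of Ref.~\cite{Alva}, and is two to four times the NLO $W\gamma$ rate of Ref.~\cite{DMRT}. At $m_N=1\TeV$ it is also $1.7-2.6$ times the NLO DY rate. If it is counted among the $\mathcal O(\alpha_s)$ corrections to inclusive $pp\to W^*X\to N\ell X$, whose LO value is 80.8 fb~\cite{DMRT}, the $K$-factor becomes $3-4$ instead of $1.16$.

At 14 TeV the $gb$ luminosity is much smaller. The suppression of $\sigma_H$ relative to 100 TeV is 86 at $Q=500\GeV$ and grows with $Q$. For $m_N=500\GeV$ we therefore expect less than 9 fb, against 61 fb for DY~\cite{DMRT}. At that mass the new channel is only a correction at the LHC.

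\section{HEAVY NEUTRINO OBSERVABILITY WITH A TOP QUARK}
\label{sec:obs}

\subsection{Kinematic Features of the Same-Sign Leptons}

The $N\ell$ pair in Eq.~(\ref{M0.EQ}) has zero angular momentum, and the $\ell^-$ is left-handed. Consequently $N$ is fully polarized. In its rest frame its spin points along the associated $\ell^-$, or opposite to an associated $\ell^+$.

In the decay $N\to\ell'^-W^+$, the lepton is emitted against the spin when the $W$ is longitudinal and along it when the $W$ is transverse. The two weights are in the ratio $m_N^2:2M_W^2$. The pattern is reversed for $\ell'^+W^-$ (see e.g.\ Ref.~\cite{BGK}). Let $\theta$ be the angle between the two charged leptons in the $N$ rest frame. Before cuts,
\begin{equation}
\frac1{\sigma^{(0)}}\frac{d\sigma^{(0)}}{d\cos\theta}=\frac12\left(1\mp\frac{m_N^2-2M_W^2}{m_N^2+2M_W^2}\cos\theta\right),
\label{angle.EQ}
\end{equation}
with the upper (lower) sign for same-sign (opposite-sign) leptons. The coefficient is $0.97$ at $m_N=1\TeV$. Since Eq.~(\ref{M0.EQ}) factorizes, this distribution is independent of $Q$, of the parton densities, and of all QCD corrections to the production.

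Equal $b$ and $\bar b$ densities also make the $\ell^+\ell^+$ and $\ell^-\ell^-$ rates equal at LO. DY and $W\gamma$ fusion instead favor positive leptons, because of the valence quarks.

\subsection{Event Selection and Sensitivity}

For $m_N\gg M_W$, about a quarter of the decays of a muon-flavored Majorana neutrino give a same-sign muon, and 67\% of the $W$ bosons decay to jets. Take $m_N=1\TeV$ and $|V_{\mu N}|^2=1.1\times10^{-3}$. The new channel then supplies $30-45$ same-sign dimuon events per ab$^{-1}$, before cuts on the decay products.

The selection of Ref.~\cite{Alva} works against these events. Its vetoes on extra leptons and on missing momentum suppress leptonic top decays. It also rejects events with four or more jets in which three jets reconstruct $m_t$, and this suppresses hadronic top decays.

A small change recovers the hadronic decays. They lead to five quarks, whereas the dimuon backgrounds simulated in Ref.~\cite{Alva} ($t\bar tW$, $W^\pm W^\pm jj$ and $WWW$) have at most four partons. Applying the top veto only to events with exactly four jets leaves those parton-level backgrounds unchanged.

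Suppose that the remaining cuts are as efficient for the new channel as for the old ones. The signal then grows by the factor
\begin{equation}
1+0.67\,\frac{\mathcal A\,\sigma^{(0)}}{\sigma_{\rm DY}+\sigma_{W\gamma}}\approx1.2-1.3\quad(1.4-1.7)\qquad{\rm for}\quad m_N=500\GeV\quad(1\TeV),
\end{equation}
and the smallest accessible $|V_{\mu N}|^2$ decreases by the same factor. This figure is only indicative. A five-jet sample also receives backgrounds from $t\bar tW+$jets, $t\bar tWW$ and four-top production, which neither Ref.~\cite{Alva} nor we have evaluated. For that reason we do not quote a new $5\sigma$ mass reach.

\section{SUMMARY}
\label{sec:summary}

We have shown that DY and $W\gamma$ fusion do not exhaust the leading sources of $N\ell^\pm$ at a 100 TeV collider. Our results are the following.
\begin{itemize}
\item The charged current has a spin-0 contribution enhanced by $m_t^2m_N^2/M_W^4$. To all orders in QCD it is given by Eq.~(\ref{master.EQ}) in terms of charged Higgs production. The identity also holds for distributions.
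\item The lowest-order process is $gb\to tN\ell$. Its cross section, with full mass dependence, is Eq.~(\ref{tNl.EQ}).
\item At 100 TeV we estimate $\sigma/|V_{\ell N}|^2=490-750~(200-310)$ fb for $m_N=500\GeV~(1\TeV)$. At 1 TeV the channel exceeds the NLO rates for both DY and $W\gamma$ fusion, and roughly doubles the total; see Table~\ref{compare.TB}. Inserting NLO values of $\sigma_H$ at 100 TeV into Eq.~(\ref{master.EQ}) would remove the normalization assumption behind these ranges.
\item The heavy neutrino is fully polarized, and the same-sign leptons follow Eq.~(\ref{angle.EQ}). Searches for TeV-scale $N$ should retain events with a top quark.
\end{itemize}

\appendix

\section{Born Matrix Element}
\label{sec:AppBorn}

Consider $b(p_b)+g(k)\to t(p_t)+H^-(q)$, and set $w=2k\cdot p_t$ and $\Delta=Q^2-m_t^2$. Momentum conservation gives $2p_t\cdot p_b=\hat s-w-\Delta$. Let $e$ be a real gluon polarization vector. By the Dirac equation, the two diagrams combine into
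\begin{equation}
\mathcal M=y_tg_sT^a\,\bar u_t\left(a_1+a_2\,k\!\!\!/\,e\!\!\!/\,\right)P_Lu_b,\qquad
a_1=2e\cdot\left(\frac{p_b}{\hat s}-\frac{p_t}{w}\right),\qquad a_2=\frac1{\hat s}-\frac1w .
\end{equation}
Apart from couplings and color, the sum over quark spins is
\begin{equation}
2p_t\cdot p_b\,a_1^2+\hat sw\,a_2\,a_1^2+\hat sw\,a_2^2=-\Delta\,a_1^2+\frac{(\hat s-w)^2}{\hat sw}.
\end{equation}
Summing over the two gluon polarizations, with $\sum a_1^2=-4(p_b/\hat s-p_t/w)^2$, gives $2B$, where
\begin{equation}
B=\frac{(\hat s-w)^2}{\hat sw}-2\Delta\left[\frac{\hat s-w-\Delta}{\hat sw}-\frac{m_t^2}{w^2}\right].
\end{equation}
The color sum is 4, the initial-state average is $1/96$, and the flux and phase space give $dw/(16\pi\hat s^2)$. This yields the first of
\begin{equation}
\frac{d\hat\sigma_H}{dw}=\frac{\alpha_sy_t^2}{48\,\hat s^2}\,B,\qquad
\frac{d\hat\sigma_{W'}}{dw}=\frac{\alpha_sg^2}{96\,\hat s^2}\left[\left(2+\frac{m_t^2}{Q^2}\right)B+4\right].
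\end{equation}
The second is the published $tW$ matrix element, Eq.~(2.14) of Ref.~\cite{KY}, with the boson mass set to $Q$ and the Mandelstam variables written as $\hat u=m_t^2-w$ and $\hat t=Q^2+w-\hat s$.

In terms of $x=w/\hat s$,
\begin{equation}
B=\frac{\delta^2+(1-\delta)^2}{x}+x-2+2\delta+\frac{2\delta\,m_t^2}{\hat s\,x^2}.
\end{equation}
The limits are $x_\pm=(1-\delta\pm\lambda)/2$, and $x_+x_-=m_t^2/\hat s$. Then $\int dx=\lambda$ and $\int B\,dx=F$, which establishes Eq.~(\ref{born.EQ}).

\section{Luminosity Moments}
\label{sec:AppMom}

For $\mathcal L_{gb}\propto\tau^{-n}$ and $\tau_0\ll1$, the ratio in Eq.~(\ref{transfer.EQ}) becomes
\begin{equation}
R_n=\frac{I_n}{\big[(1+2\rho)I_n+4\rho J_n\big]_{Q=M_W}},\qquad
I_n=\int_0^1dz\,z^nF,\qquad J_n=\int_0^1dz\,z^n\lambda .
\label{Rn.EQ}
\end{equation}
It is simplest to integrate over $\hat s$ at fixed $x$. The physical region is $\hat s>s_0$, with
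\begin{equation}
s_0=\frac{m_t^2}{x}+\frac{Q^2}{1-x}=\frac{\Delta\,(x+\epsilon)}{x(1-x)},\qquad
B=\frac{1-x}{x}\left[1-x-\frac{2\Delta}{\hat s}\left(1-\frac{s_0}{\hat s}\right)\right].
\end{equation}
Since $B$ is a polynomial in $s_0/\hat s$, this integral is immediate. Using $\Delta=\kappa(Q+m_t)^2$,
\begin{align}
I_n&=\int_0^1dx\,\frac{x^n(1-x)^{n+3}}{[\kappa(x+\epsilon)]^{n+1}}\left[\frac1{n+1}-\frac{2x}{(n+2)(n+3)(x+\epsilon)}\right],\\
J_n&=\frac1{n+1}\int_0^1dx\left[\frac{x(1-x)}{\kappa(x+\epsilon)}\right]^{n+1}.
\end{align}
Partial fractions, together with $\int_0^1dx/(x+\epsilon)=\Lambda$, give
\begin{align}
3\kappa\,I_0&=(1+\epsilon)^2(2-\epsilon)\Lambda-\tfrac83-\tfrac12\epsilon+\epsilon^2,\\
3\kappa^2I_1&=(1+\epsilon)^2(1+4\epsilon)\Lambda-\tfrac{17}6-7\epsilon-4\epsilon^2,\\
\kappa\,J_0&=\tfrac12+\epsilon-\epsilon(1+\epsilon)\Lambda,\\
\kappa^2J_1&=\tfrac16+\epsilon(1+\epsilon)\left[2-(1+2\epsilon)\Lambda\right].
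\end{align}
At $Q=M_W$ we have $\kappa=-0.364176$, $\epsilon=-1.277526$ and $\Lambda=-1.526766$. Therefore
\begin{equation}
I_0=0.7151,\qquad J_0=0.6486,\qquad I_1=0.1618,\qquad J_1=0.2563 .
\end{equation}
The denominator of Eq.~(\ref{Rn.EQ}) is $1.589$ for $n=0$ and $0.4548$ for $n=1$. The latter gives Eq.~(\ref{R.EQ}). At $Q=1~(2.83)\TeV$ one finds $R_0=1.39~(2.03)$ and $R_1=1.68~(2.68)$, the values used in section~\ref{sec:unc}.

\begin{thebibliography}{99}
\bibitem{seesaw} P.~Minkowski, Phys.\ Lett.\ B {\bf 67} (1977) 421; R.~N.~Mohapatra and G.~Senjanovi\'c, Phys.\ Rev.\ Lett.\ {\bf 44} (1980) 912.
\bibitem{Keung} W.-Y.~Keung and G.~Senjanovi\'c, Phys.\ Rev.\ Lett.\ {\bf 50} (1983) 1427.
\bibitem{Atre} A.~Atre, T.~Han, S.~Pascoli and B.~Zhang, JHEP {\bf 05} (2009) 030.
\bibitem{Datta} A.~Datta, M.~Guchait and A.~Pilaftsis, Phys.\ Rev.\ D {\bf 50} (1994) 3195 [hep-ph/9311257].
\bibitem{Dev} P.~S.~B.~Dev, A.~Pilaftsis and U.-k.~Yang, Phys.\ Rev.\ Lett.\ {\bf 112} (2014) 081801.
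\bibitem{Alva} D.~Alva, T.~Han and R.~Ruiz, JHEP {\bf 02} (2015) 072 [arXiv:1411.7305].
\bibitem{DMRT} C.~Degrande, O.~Mattelaer, R.~Ruiz and J.~Turner, Phys.\ Rev.\ D {\bf 94} (2016) 053002 [arXiv:1602.06957].
\bibitem{PRW} S.~Pascoli, R.~Ruiz and C.~Weiland, JHEP {\bf 06} (2019) 049 [arXiv:1812.08750].
\bibitem{Antusch} S.~Antusch, J.~Hajer and B.~M.~S.~Oliveira, arXiv:2606.25982.
\bibitem{GF} S.~S.~D.~Willenbrock and D.~A.~Dicus, Phys.\ Lett.\ B {\bf 156} (1985) 429; A.~G.~Hessler, A.~Ibarra, E.~Molinaro and S.~Vogl, Phys.\ Rev.\ D {\bf 91} (2015) 115004.
\bibitem{RSW} R.~Ruiz, M.~Spannowsky and P.~Waite, Phys.\ Rev.\ D {\bf 96} (2017) 055042 [arXiv:1706.02298].
\bibitem{Luty} M.~A.~Luty, Phys.\ Rev.\ D {\bf 45} (1992) 455.
\bibitem{topdecay} Z.~Si and K.~Wang, Phys.\ Rev.\ D {\bf 79} (2009) 014034 [arXiv:0810.5266]; CMS Collaboration, arXiv:2611.04904.
\bibitem{Beltran} R.~Beltr\'an et al., {\it Heavy neutral leptons and top quarks in effective field theory}, arXiv:2501.09065.
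\bibitem{KS} J.~G.~K\"orner and G.~A.~Schuler, Z.\ Phys.\ C {\bf 46} (1990) 93.
\bibitem{Plehn} T.~Plehn, Phys.\ Rev.\ D {\bf 67} (2003) 014018.
\bibitem{DUWZ} C.~Degrande, M.~Ubiali, M.~Wiesemann and M.~Zaro, JHEP {\bf 10} (2015) 145 [arXiv:1507.02549].
\bibitem{topPDF} S.~Dawson, A.~Ismail and I.~Low, Phys.\ Rev.\ D {\bf 90} (2014) 014005 [arXiv:1405.6211]; T.~Han, J.~Sayre and S.~Westhoff, JHEP {\bf 04} (2015) 145 [arXiv:1411.2588].
\bibitem{Gunion} J.~F.~Gunion, H.~E.~Haber, F.~E.~Paige, W.-K.~Tung and S.~S.~D.~Willenbrock, Nucl.\ Phys.\ B {\bf 294} (1987) 621.
\bibitem{LY} G.~A.~Ladinsky and C.-P.~Yuan, Phys.\ Rev.\ D {\bf 43} (1991) 789.
\bibitem{KY} N.~Kidonakis and N.~Yamanaka, JHEP {\bf 05} (2021) 278 [arXiv:2102.11300].
\bibitem{reach} G.~P.~Salam and A.~Weiler, {\it Collider Reach}, {\tt http://collider-reach.web.cern.ch}.
\bibitem{Contino} R.~Contino et al., {\it Physics at a 100 TeV $pp$ collider: Higgs and EW symmetry breaking studies}, arXiv:1606.09408.
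\bibitem{BGK} A.~B.~Balantekin, A.~de~Gouv\^ea and B.~Kayser, Phys.\ Lett.\ B {\bf 789} (2019) 488 [arXiv:1808.10518].
\end{thebibliography}

\end{document}
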